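\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Rp}{\overline{\mathbb{R}}_+}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The monads induced by real-valued observations}
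\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the monads on directed complete partial orders that are
observationally induced, in the sense of Schr\"oder and Simpson, by algebras
on the unit interval. The algebra must have the constant $0$ and a binary
choice operation that is idempotent, strictly increasing and continuous. It
may have arbitrary further Scott-continuous operations, and no law of
probability is assumed. Up to isomorphism exactly seven monads arise, and we
describe each of them on all continuous domains. Only one is commutative; on
continuous domains it is the subprobabilistic powerdomain.

Our examples are the mixed powerdomains. Battenfeld, Keimel and Streicher
conjectured that the angelic and the demonic one are observationally induced.
This is false for real-valued observations: on the unit interval the two kinds
of choice even induce the same monad. We show that both powerdomains, and also
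the Plotkin powerdomain, are induced by suitable larger algebras of
observations.
\end{abstract}

\maketitle

\section*{Introduction}

Since Moggi \cite{Mog}, a computational effect has been interpreted by a
monad. Plotkin and Power \cite{PP} derive the monad from the operations of the
effect and a list of laws. Schr\"oder and Simpson \cite{SS} proposed to derive
it from a single algebra $R$ of observations, the \emph{prototype}, so that no
laws have to be chosen. Battenfeld, Keimel and Streicher \cite{BKS} established
that in classical domain theory every prototype induces a monad $T_R$, called
\emph{repletion}. The difficulty is to say what this monad is. It has been
computed for angelic and demonic choice \cite{BS,BKS}, for probabilistic
choice \cite{SS,Bat} and for erratic choice \cite{BKS}. In each of these cases
the operations commute with one another, and the repletion of a suitable $X$
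consists of homomorphisms $R^X\to R$. As is pointed out in
\cite[Section 5]{BKS}, this method does not extend to general prototypes; see
also \cite{Kei} for the role of commutativity.

Here we compute the repletion for all prototypes on $[0,1]$ that have
divergence and a choice operation in which both branches matter, whatever their
other operations may be. Section~\ref{s1} contains the general tool. For any
prototype, $T_R$ is determined on all dcpos by a set of finitary operations on
$R$, which includes every operation that equations define implicitly. The
connection between epimorphisms and implicit definitions behind this is well
known in universal algebra \cite{Cam,CKM}.

Section~\ref{s2} proves the classification, Theorem~\ref{main}. There are
seven monads. Three are linear or affine in nature. The other four consist of
\emph{all} functionals that respect the endomorphisms of the prototype, and so
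contain both angelic and demonic choice. It follows that subprobability is the
only commutative effect among the seven, although nothing like probability
occurs in the hypotheses. The key step shows that a homomorphism on a certain
lattice of functions either is an evaluation or forces the choice operation to
be a weighted average in disguise. It uses an Eckmann--Hilton argument and
Acz\'el's characterization of quasi-arithmetic means \cite{Acz}. The finiteness
of the list may be compared with the theorem of Burris and Willard \cite{BW}
that a finite set carries only finitely many primitive positive clones.

Section~\ref{s3} turns to the combination of probability with nondeterminism
\cite{TKP,KP09,KP17}. In \cite[Section 5]{BKS} it is conjectured that
repletion yields the usual mixed powerdomain in the angelic and demonic cases,
but not in the erratic case. For the standard numerical prototypes we refute
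the first two claims and prove the third. We then show that the first two hold
for a larger prototype. The same argument answers the question, raised in the
same place, whether some prototype $\cP(A)$ induces the Plotkin powerdomain: on
continuous domains the square $A=\Sigma\times\Sigma$ of the Sierpi\'nski domain
does.

\section{Complete algebras and implicit operations}\label{s1}

An \emph{algebra} is a dcpo with a family, of any size, of Scott-continuous
operations of finite arity. Homomorphisms are Scott-continuous, and subalgebras
are closed under the operations and under directed suprema. We write $Y^X$ for
the dcpo of Scott-continuous maps; it is an algebra under the pointwise
operations if $Y$ is one. A \emph{domain} is a continuous dcpo, and a natural
number $n$ also denotes the discrete dcpo with $n$ elements.

Fix an algebra $R$, the prototype. A Scott-continuous map $e\colon X\to A$ from
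a dcpo to an algebra is \emph{$R$-equable} if $h\mapsto h\circ e$ is an order
isomorphism $\Hom(A,R)\to R^X$. An algebra $C$ is \emph{$R$-complete} if every
homomorphism $A\to B$ that induces an order isomorphism
$\Hom(B,R)\to\Hom(A,R)$ also induces one $\Hom(B,C)\to\Hom(A,C)$. Let
$\eta\colon X\to R^{R^X}$ be given by $\eta(x)(u)=u(x)$. We use the following
results of \cite[Sections 1 and 2]{BKS}.
\begin{enumerate}
\item[(R1)] $R$ is $R$-complete, and $R$-complete algebras are closed under
limits and under powers by dcpos.
\item[(R2)] If $e\colon X\to A$ is $R$-equable and $C$ is $R$-complete, every
Scott-continuous map $X\to C$ extends uniquely along $e$ to a homomorphism.
\item[(R3)] There is an $R$-complete subalgebra $T_R(X)$ of $R^{R^X}$, the
\emph{repletion} of $X$, such that $\eta\colon X\to T_R(X)$ is $R$-equable. Up
to isomorphism this is the only $R$-equable map from $X$ to an $R$-complete
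algebra.
\end{enumerate}
Every $u\in R^X$ gives a homomorphism $\ev_u(\phi)=\phi(u)$ on $R^{R^X}$. We
call it, and its restrictions, an \emph{evaluation}.

\begin{defi}
A subalgebra $A$ of $R^{R^X}$ containing $\eta(X)$ is \emph{tight} if every
homomorphism $h\colon A\to R$ is an evaluation, necessarily at $h\circ\eta$.
\end{defi}

\begin{lem}\label{tight}
$T_R(X)$ is the greatest tight subalgebra of $R^{R^X}$.
\end{lem}

\begin{proof}
It is tight by (R3). If $A$ is tight, then $\eta\colon X\to A$ is $R$-equable,
the inverse of restriction being $u\mapsto\ev_u$. So there is a homomorphism
$j\colon A\to T_R(X)$ with $j\circ\eta=\eta$. Tightness of $A$ gives
$\ev_u\circ j=\ev_u$ for every $u$. Hence $j$ is an inclusion.
\end{proof}

By (R2) and (R3), $T_R$ is a monad on dcpos. By tightness the Kleisli extension
of $k\colon X\to T_R(Y)$ is given by
$k^\dagger(\phi)(v)=\phi(x\mapsto k(x)(v))$. Thus $T_R$ is a submonad of the
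continuation monad and is determined by the sets $T_R(X)$.

\begin{defi}
The members of $T_R(n)\subseteq R^{R^n}$, $n\geq0$, are the \emph{implicit
operations} of $R$.
\end{defi}

The basic operations of $R$ are implicit, because $T_R(n)$ is a subalgebra
containing the projections.

\begin{lem}\label{closed}
An $R$-complete subalgebra $A$ of a power $R^Y$ is closed under the implicit
operations of $R$, applied pointwise.
\end{lem}

\begin{proof}
A tuple $a\in A^n$ extends to a homomorphism $j\colon T_R(n)\to A$. For
$y\in Y$ the homomorphism $f\mapsto j(f)(y)$ is the evaluation at
$(a_1(y),\dots,a_n(y))$. So $f(a)=j(f)\in A$.
\end{proof}

\begin{thm}\label{beth}
Two prototypes on the same dcpo, possibly of different signatures, have the
same repletion of every dcpo if and only if they have the same implicit
operations.
\end{thm}

\begin{proof}
Let $R'$ be the algebra whose basic operations are all the implicit operations
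of $R$. It suffices to show that $T_{R'}(X)=T_R(X)$. By Lemma~\ref{closed},
$T_R(X)$ is an $R'$-subalgebra. It is tight for $R'$, since $R'$-homomorphisms
are $R$-homomorphisms. Hence $T_R(X)\subseteq T_{R'}(X)$.

Conversely, let $A=T_{R'}(X)$ and let $h\colon A\to R$ be an $R$-homomorphism.
For $a\in A^n$, the map $f\mapsto h(f(a))$ is an $R$-homomorphism
$T_R(n)\to R$, hence the evaluation at $(ha_1,\dots,ha_n)$. This says that $h$
is an $R'$-homomorphism, so $h$ is an evaluation. Thus $A$ is tight for $R$,
and $A\subseteq T_R(X)$.
\end{proof}

\begin{lem}\label{unique}
Let $f\colon R^n\to R$ be Scott-continuous. Suppose there is a set of
inequations between terms in $x_1,\dots,x_n,z$ whose only solution, for each
$x\in R^n$, is $z=f(x)$. Then $f$ is an implicit operation.
\end{lem}

\begin{proof}
Let $A$ be the least subalgebra of $R^{R^n}$ that contains the projections and
is closed under $f$, and let $h\colon A\to R$ be a homomorphism. For $a\in A^n$
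the inequations hold of $(a,f(a))$, hence of $(ha,h(f(a)))$. So $h$ preserves
$f$. The set on which $h$ agrees with $\ev_{h\circ\eta}$ is therefore all of
$A$. Thus $A$ is tight, and $f\in A\subseteq T_R(n)$.
\end{proof}

\section{Complete algebras over the unit interval}\label{s2}

Let $\I=[0,1]$. For real functions, ``continuous'' without a prefix refers to
the Euclidean topology. We write $x+_py=px+(1-p)y$, and $[P]$ is $1$ if $P$
holds and $0$ otherwise.

\begin{defi}
A \emph{mean} is a continuous operation $\oplus\colon\I^2\to\I$ that is
idempotent and strictly increasing in each argument. A \emph{quantitative
prototype} is an algebra on $\I$ whose operations include the constant $0$ and
a mean $\oplus$. To \emph{rescale} it is to transport its operations along an
order automorphism of $\I$.
\end{defi}

A mean need not be commutative or satisfy any further law, and the other
operations need only be Scott-continuous. Rescaling gives an isomorphic
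prototype and hence an isomorphic monad.

We now list the possible answers. For $u\in\I^X$ let
$\supp u=\{x\mid u(x)>0\}$. Consider the four multiplicative monoids
\[
M_1=\{1\},\qquad M_2=\{0,1\},\qquad M_3=\{0\}\cup\{2^{-j}\mid j\geq0\},
\qquad M_4=\I .
\]

\begin{defi}
For a dcpo $X$ we define sets of Scott-continuous maps $\phi\colon\I^X\to\I$.
\begin{itemize}
\item For $M$ one of the four monoids, $\cC_M(X)$ consists of those $\phi$ with
$\phi(mu)=m\phi(u)$ for all $m\in M$ and all $u$.
\item $\cA(X)$ consists of those $\phi$ that satisfy, for all $u,v$,
\begin{equation}\label{jensen}
\phi(u+_{1/2}v)=\phi(u)+_{1/2}\phi(v).
\end{equation}
\item $\cS(X)$ consists of those $\phi\in\cC_{M_4}(X)$ that satisfy
\eqref{jensen} whenever $\supp u=\supp v$.
\item $\cV(X)=\cA(X)\cap\cC_{M_4}(X)$.
\end{itemize}
We call $\cV$, $\cA$, $\cS$ and the four $\cC_M$ the seven \emph{types}.
\end{defi}

Thus $\cC_{M_1}$ is the whole continuation monad, and $\cV(X)$ is the
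subprobabilistic powerdomain, a valuation being identified with its integral.
For a domain $X$, the dcpo $\cV(X)$ is a domain with a basis of \emph{simple}
valuations $\sum_ir_i\eta(x_i)$, where $r_i\geq 0$ and $\sum_i r_i\leq1$
\cite{Jon,GHK,KP17}. The type $\cS$ arises from the operation
\[
d(x,y)=x\cdot[y>0],
\]
which runs $x$ provided that $y$ has some chance of terminating. We write
$\lceil x\rceil$ for the least element of $M_3$ above $x$. The whole section is
devoted to the following result.

\begin{thm}\label{main}
\emph{(a)} Every quantitative prototype $R$ has a unique type $\cT$ with the
following property. After a suitable rescaling of $R$, we have
$T_R(X)\subseteq\cT(X)$ for every dcpo $X$, and $T_R(X)=\cT(X)$ for every
domain $X$.

\emph{(b)} Two quantitative prototypes induce isomorphic monads on the category
of all dcpos if and only if they have the same type.

\emph{(c)} All seven types occur. They are obtained by adding the following
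operations to $(\I,0,+_{1/2})$.
\[
\begin{array}{c|c|c|c|c|c|c}
\cV&\cA&\cS&\cC_{M_4}&\cC_{M_3}&\cC_{M_2}&\cC_{M_1}\\ \hline
\text{none}&1&d&\max&\lceil x\rceil&x^2&1,\ \max
\end{array}
\]
\end{thm}

For the rest of the section $R$ is a quantitative prototype and $T=T_R$. We
need two theorems of Acz\'el. Let $*$ be a continuous binary operation on a
nondegenerate real interval $J$, strictly increasing in each argument.
\begin{enumerate}
\item[(A1)] If $*$ is associative, there is a continuous strictly increasing
$k\colon J\to\mathbb R$ with $k(x*y)=k(x)+k(y)$; see \cite{CP}.
\item[(A2)] If $*$ is idempotent and \emph{bisymmetric}, that is,
$(a*b)*(a'*b')=(a*a')*(b*b')$, there are such a $k$ and $0<p<1$ with
$k(x*y)=k(x)+_pk(y)$; see \cite{Acz} and \cite[Chapter 17]{AD}.
\end{enumerate}

\subsection{Means and endomorphisms}

For $x<y$ we have $x<x\oplus y<y$. Put $\pi_c(x)=x\oplus c$. The iterates
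$\pi_c^N(x)$ converge monotonically to a fixed point of $\pi_c$, which can only
be $c$.

We use Acz\'el's dyadic subdivision. For $\alpha\leq\beta$ in an algebra of the
signature of $R$, put $[\alpha,\beta]_0=\alpha$ and $[\alpha,\beta]_1=\beta$.
For neighbouring dyadic numbers $q=j2^{-l}$ and $q'=(j+1)2^{-l}$ put
$[\alpha,\beta]_{(q+q')/2}=[\alpha,\beta]_q\oplus[\alpha,\beta]_{q'}$.

\begin{lem}\label{sub}
Let $A$ be a subalgebra of a power of $R$, let $\alpha\leq\beta$ in $A$, and let
$h\colon A\to R$ be a homomorphism.
\begin{enumerate}
\item For $a<b$ in $\I$, the map $q\mapsto[a,b]_q$ is strictly increasing and
has dense range in $[a,b]$.
\item A monotone $\oplus$-preserving map $[a,b]\to\I$ is continuous, and is
constant or strictly increasing.
\item $h$ maps the order interval $[\alpha,\beta]$ of $A$ onto
$[h\alpha,h\beta]$.
\item If $\oplus$ is $+_p$, then $\alpha+_t\beta\in A$ and
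$h(\alpha+_t\beta)=h\alpha+_th\beta$ for all $t\in\I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Strict monotonicity is clear. If an open subinterval were missed, the
neighbouring subdivision points $x_l<y_l$ of level $l$ that enclose it would
converge to points $x<y$. As $x_l\oplus y_l\in\{x_{l+1},y_{l+1}\}$, we would get
$x\oplus y\in\{x,y\}$, which is impossible.

(2) Such a map $e$ sends $[a,b]_q$ to $[ea,eb]_q$. If $ea<eb$, it is strictly
increasing on a dense set and has dense range in $[ea,eb]$.

(3), (4) The elements $[\alpha,\beta]_q$ form a chain, which $h$ maps to the
points $[h\alpha,h\beta]_q$. Take suprema of initial segments of this chain and
use (1).
\end{proof}

\begin{lem}\label{end}
After a rescaling, the endomorphisms of $R$ are exactly the maps $x\mapsto mx$
with $m\in M$, where $M$ is one of $M_1,\dots,M_4$.
\end{lem}

\begin{proof}
Endomorphisms fix $0$ and are continuous. Suppose that two of them agree at
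some $a>0$. By Lemma~\ref{sub} they agree on $[0,a]$. Both commute with the
injective map $\pi_0$, and $\pi_0^N(x)\leq a$ for large $N$, so they agree
everywhere. By the intermediate value theorem, distinct endomorphisms are thus
strictly comparable on all of $(0,1]$. Hence the nonzero endomorphisms form a
chain $E$ with greatest element $\id$, closed under nonempty suprema. Each
$e\in E$ is an isomorphism onto the subalgebra $[0,e(1)]$. So $e\leq e'$ in $E$
implies $e'^{-1}\circ e\in E$.

If $E=\{\id\}$ we have $M_1$ or $M_2$. Otherwise any $e\in E\setminus\{\id\}$
has $0$ as its only fixed point, and $e^N(1)\to0$. For every operation $f$ the
value $f(0,\dots,0)$ is fixed by $e$, so the zero map is an endomorphism too.

Suppose that $E\setminus\{\id\}$ has a greatest element $e_0$. Given $e\in E$,
choose $N$ with $e_0^{N+1}<e\leq e_0^N$. Then $e_0<e_0^{-N}\circ e\in E$, so
$e=e_0^N$. Choose an order isomorphism $k\colon(e_0(1),1]\to(1/2,1]$ and extend
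it by $k(e_0^jx)=2^{-j}k(x)$ and $k(0)=0$. Rescaling by $k$ gives $M_3$.

Suppose that there is no greatest element. Then $E\setminus\{\id\}$ has
supremum $\id$, and the convergence is uniform by Dini's theorem. If
$\id-e<\epsilon$, the sequence $e^N(1)$ decreases to $0$ in steps smaller than
$\epsilon$. So $\{e(1)\mid e\in E\}$ is dense in $(0,1]$. Being closed under
suprema, it equals $(0,1]$. Let $e_x\in E$ be the element with $e_x(1)=x$, and
put $x*y=e_x(y)$. Since $e_x\circ e_y=e_{x*y}$, this is an associative
operation on $(0,1]$ with unit $1$, strictly increasing in each argument. It is
continuous in $y$. It is continuous in $x$ for the dense set of points
$y=[0,1]_q$, where $x*y=[0,x]_q$. By monotonicity it is jointly continuous. The
map $k$ given by (A1) has $k(1)=0$ and is unbounded below. Rescaling by
$\exp\circ k$ gives $M_4$.
\end{proof}

We rescale in this way and fix $M$. For $m\in M$, the map $m\cdot\ev_u$ is a
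homomorphism on $T(X)$, so it equals $\ev_{mu}$. Therefore
\begin{equation}\label{upper}
T(X)\subseteq\cC_M(X)\qquad\text{for every dcpo }X.
\end{equation}

\subsection{Homomorphisms that preserve the lattice operations}

Fix $n$ and put $A=\cC_M(n)$. This is a subalgebra and a sublattice of
$\I^{\I^n}$, and it contains the projections. We ask whether it is tight.

Let $\top(y)$ be the least $m\in M$ with $y_i\leq m$ for all $i$. Then
$\top\in A$. For $\phi\in A$ we have $\phi(y)=0$ if $\top(y)=0$, and
$\phi(y)=\top(y)\,\phi(y/\top(y))$ otherwise. In particular $\top$ is the
greatest element of $A$. As $\top$ takes its values in $M$, the map
$s\mapsto s\top$ is a homomorphism $R\to A$.

So every homomorphism $h\colon A\to R$ satisfies $h(s\top)=ms$ for some $m\in M$
and all $s$. If $m=0$, then $h=0=\ev_0$. Otherwise $h$ takes values in $[0,m]$,
the map $h/m$ is again a homomorphism, and $h/m=\ev_v$ implies $h=\ev_{mv}$.
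Thus we need only consider homomorphisms that are \emph{normalized}, meaning
that $h(s\top)=s$ for all $s$.

Write $\bigoplus(z_1,\dots,z_l)$ for $z_1\oplus(z_2\oplus(\cdots\oplus z_l))$.
This term is strictly increasing in each argument.

\begin{prop}\label{lattice}
A normalized homomorphism $h\colon A\to R$ that preserves binary meets and
joins is an evaluation.
\end{prop}

\begin{proof}
Put $u=h\circ\eta\in\I^n$. We first show that if $h\alpha_i<h\beta_i$ for
$i=1,\dots,l$, then some $y\in\I^n$ has $\alpha_i(y)<\beta_i(y)$ for all $i$.
If not, then
\[
\bigwedge_i\bigoplus(\alpha_1,\dots,\alpha_{i-1},\beta_i,\alpha_{i+1},\dots,
\alpha_l)\ \leq\ \bigoplus(\alpha_1,\dots,\alpha_l)
\]
holds at every point. Applying $h$ contradicts strict monotonicity.

Let $\phi\in A$ and $\epsilon>0$. Let $\theta$ range over $\phi$ and the
projections. Apply the above to the pair $(0,\top)$ and to the pairs
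$((h\theta-\epsilon)\top,\theta)$ and $(\theta,(h\theta+\epsilon)\top)$,
omitting those whose scalar is outside $\I$. For the resulting $y$, the point
$y'=y/\top(y)$ satisfies $|\theta(y')-h\theta|<\epsilon$ for all these $\theta$.
Hence
\begin{equation}\label{seq}
\text{for each $\phi\in A$ there is a sequence $y^j\to u$ with
$\phi(y^j)\to h\phi$.}
\end{equation}
Since $\phi$ is lower semicontinuous, $\phi(u)\leq h\phi$.

For the opposite inequality, let $G$ be the multiplicative group generated by
$M\setminus\{0\}$. Put $\kappa(s)=\sup\{m\in G\mid m<s\}$, with
$\sup\emptyset=0$. For $a\in\I^n\setminus\{0\}$ and $t\geq1$ put
\[
\rho_a(y)=\min\{y_i/a_i\mid a_i>0\},\qquad
\psi_{a,t}(y)=\phi(a)\,\kappa(\rho_a(y)/t).
\]
If $m\in G$ and $m<\rho_a(y)$, then $ma\leq y$. As $m$ or $m^{-1}$ lies in $M$,
we get $m\phi(a)=\phi(ma)\leq\phi(y)$. So $\psi_{a,t}\leq\phi$. The function
$\kappa$ is monotone and left continuous, and $\kappa(ms)=m\kappa(s)$ for
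$m\in M$. Hence $\psi_{a,t}\in A$.

For $y\neq0$ and $0<s<1/t<1$ we have $\psi_{sy,t}(y)\geq\phi(sy)$. So $\phi$ is
the supremum of $\phi(0)\top$ and the functions $\psi_{a,t}$ with $t>1$. Here
$\phi(0)\top\leq\phi$ by monotonicity, with equality at $0$. For $t>1$,
\[
\limsup_{y\to u}\psi_{a,t}(y)\leq\psi_{a,1}(u)\leq\phi(u).
\]
Indeed, if $\rho_a(u)>0$ then $\rho_a(y)/t\leq\rho_a(u)$ near $u$, and if
$\rho_a(u)=0$ one uses $\kappa(s)\leq s$. By \eqref{seq},
$h\psi_{a,t}\leq\phi(u)$. Also $h(\phi(0)\top)=\phi(0)\leq\phi(u)$. Since $h$
preserves binary joins and directed suprema, $h\phi\leq\phi(u)$.
\end{proof}

\subsection{An auxiliary addition}

We keep $A=\cC_M(n)$ and fix a normalized homomorphism $h\colon A\to R$. We
show that the effect of $h$ on a join is described by a partial addition on
$\I$.

\begin{lem}\label{add}
Let $\phi,\psi\in A$, $o=\phi\wedge\psi$ and $r=h(o)$. There is a continuous
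map $g\colon[r,h\phi]\times[r,h\psi]\to\I$, strictly increasing in each
argument and preserving $\oplus$, such that $g(a,r)=a$, $g(r,b)=b$ and
\[
g(h\alpha,h\beta)=h(\alpha\vee\beta)\qquad
\text{for }\alpha\in[o,\phi],\ \beta\in[o,\psi].
\]
Moreover, $\oplus$ is bisymmetric on $J=[r,\min(h\phi,h\psi)]$.
\end{lem}

\begin{proof}
The order intervals $[o,\phi]$ and $[o,\psi]$ are closed under $\oplus$. At each
point of $\I^n$, all members of one of them take the same value as $o$. Hence
$(\alpha\vee\beta)\oplus(\alpha'\vee\beta')
=(\alpha\oplus\alpha')\vee(\beta\oplus\beta')$ for $\alpha,\alpha'\in[o,\phi]$
and $\beta,\beta'\in[o,\psi]$. Writing
$\langle\alpha,\beta\rangle=h(\alpha\vee\beta)$, we obtain
\begin{equation}\label{prod}
\langle\alpha,\beta\rangle\oplus\langle\alpha',\beta'\rangle
=\langle\alpha\oplus\alpha',\beta\oplus\beta'\rangle .
\end{equation}
Put $a=\langle\alpha,\beta\rangle$, $a'=\langle\alpha',\beta\rangle$,
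$b=\langle\alpha,\beta'\rangle$ and $b'=\langle\alpha',\beta'\rangle$. By
\eqref{prod} and idempotence,
\[
a\oplus b'=\langle\alpha\oplus\alpha',\beta\rangle\oplus
\langle\alpha\oplus\alpha',\beta'\rangle=(a\oplus a')\oplus(b\oplus b').
\]
If $a<a'$, then $a\oplus a'>a$, so $b\oplus b'<b'$ and $b<b'$. In the same way
$a=a'$ gives $b=b'$, and $a>a'$ gives $b>b'$. Taking $\beta=o$, we see that
$\langle\alpha,\beta'\rangle$ and $\langle\alpha',\beta'\rangle$ compare exactly
as $h\alpha$ and $h\alpha'$ do. The same holds in the second argument.

With Lemma~\ref{sub}(3), this shows that $g$ is well defined on the whole
rectangle and strictly increasing in each argument. It preserves $\oplus$ by
\eqref{prod}. It is separately continuous by Lemma~\ref{sub}(2), and so jointly
continuous by monotonicity.

Put $\sigma a=a\oplus r$ and $\tau a=r\oplus a$. Both maps send $J$ into $J$.
Since $g$ preserves $\oplus$, for $a,b\in J$ we have
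\[
a\oplus b=g(\sigma a,\tau b),\qquad \sigma g(a,b)=g(\sigma a,\sigma b),\qquad
\tau g(a,b)=g(\tau a,\tau b).
\]
Applying $\sigma$ to $a=g(\sigma a,\tau a)$ gives
$g(\sigma\sigma a,\sigma\tau a)=\sigma a=g(\sigma\sigma a,\tau\sigma a)$. So
$\sigma\tau=\tau\sigma$ on $J$. Consequently
$\sigma(a\oplus b)=g(\sigma\sigma a,\tau\sigma b)=\sigma a\oplus\sigma b$, and
likewise $\tau(a\oplus b)=\tau a\oplus\tau b$. Finally,
\begin{align*}
(a\oplus b)\oplus(a'\oplus b')
&=g(\sigma a\oplus\sigma a',\tau b\oplus\tau b')\\
&=g(\sigma(a\oplus a'),\tau(b\oplus b'))=(a\oplus a')\oplus(b\oplus b').
\qedhere
\end{align*}
\end{proof}

Call $(\phi,\psi)$ \emph{split} if $h(\phi\wedge\psi)<\min(h\phi,h\psi)$. If it
is not split, then $h\phi=r$ or $h\psi=r$, and the lemma gives
$h(\phi\vee\psi)=\max(h\phi,h\psi)$. So, by Proposition~\ref{lattice}, a
normalized homomorphism that is not an evaluation has a split pair.

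A \emph{stratum} of $\I^l$ is the set of all points with a given support.

\begin{prop}\label{affine}
If $h$ has a split pair, then after a further rescaling $\oplus$ is $+_p$ for
some $0<p<1$, and every operation of $R$ is affine on each stratum. If $\oplus$
was already of the form $+_p$, no rescaling is needed.
\end{prop}

\begin{proof}
Fix a split pair $(\phi,\psi)$ and let $Z=\{y\mid\phi(y)>\psi(y)\}$. Call
$(\chi_0,\chi_1,\chi_2,\chi_3)\in A^4$ a \emph{square} if its value has the form
$(a,b,a,b)$ with $a\leq b$ at each point of $Z$, and the form $(a,a,b,b)$ with
$a\leq b$ at each other point. Then $\chi_0=\chi_1\wedge\chi_2$ and
$\chi_3=\chi_1\vee\chi_2$. One example is
$(\phi\wedge\psi,\phi,\psi,\phi\vee\psi)$.

Let $\Delta\subseteq\I^4$ be the set of images of squares under $h$. Squares are
closed under the operations, as these are monotone, and
$(s\top,s\top,s\top,s\top)$ is a square. Hence $\Delta$ is closed under the
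\emph{polynomials} of $R$, that is, under terms with constants from $\I$.

Each $(r_0,r_1,r_2,r_3)\in\Delta$ has a map $g$ as in Lemma~\ref{add}, with
$g(r_1,r_2)=r_3$. Moreover,
\begin{equation}\label{subsquare}
(r_0,a,b,g(a,b))\in\Delta\qquad\text{for }a\in[r_0,r_1],\ b\in[r_0,r_2],
\end{equation}
because $(\chi_0,\alpha,\beta,\alpha\vee\beta)$ is a square for all
$\alpha\in[\chi_0,\chi_1]$ and $\beta\in[\chi_0,\chi_2]$.

\emph{Step 1. Each $x\in(0,1)$ satisfies $r_0<x<\min(r_1,r_2)$ for some
$(r_0,r_1,r_2,r_3)\in\Delta\cap(0,1)^4$.} Choose $s$ with
$h(\phi\wedge\psi)<s<\min(h\phi,h\psi)$, and choose $0<c_0<x<c_1<1$. For large
$N\geq1$ we have $\pi_{c_0}^N(s)<x<\pi_{c_1}^N(s)$. By continuity,
$\pi_c^N(s)=x$ for some $c\in[c_0,c_1]$. The polynomial $\pi_c^N$ is strictly
increasing and takes values in $(0,1)$. Apply it to the quadruple that comes
from $(\phi,\psi)$.

\emph{Step 2. A coordinate on $(0,1)$.} By Step~1, Lemma~\ref{add} and (A2),
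each point of $(0,1)$ has a neighbourhood with a coordinate in which $\oplus$ is
a weighted average. Where two such neighbourhoods overlap, the transition map
$w$ is increasing and satisfies $w(x+_py)=w(x)+_{p'}w(y)$. The left side does
not change if $x$ is raised by $\delta$ and $y$ is lowered by $p\delta/(1-p)$.
So $w(x+\delta)-w(x)$ is independent of $x$ for small $\delta$. It follows that
$w$ is affine and $p=p'$. We can therefore adjust the coordinates by affine
maps, one after another along the interval. This yields a single $p$ and a
continuous strictly increasing $k\colon(0,1)\to\mathbb R$ such that
$k(x\oplus y)=k(x)+_pk(y)$ holds in a neighbourhood of the diagonal.

\emph{Step 3. For $(r_0,r_1,r_2,r_3)\in\Delta\cap(0,1)^4$ we have}
\begin{equation}\label{mod}
k(r_0)+k(r_3)=k(r_1)+k(r_2).
\end{equation}
Express the associated map $g$ in the coordinate $k$. It is a continuous map on
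a compact rectangle, and by uniform continuity it preserves $+_p$ for any two
sufficiently close arguments. So it is affine on short segments, and hence
affine. From $g(a,r_0)=a$ and $g(r_0,b)=b$ we get
$k(g(a,b))=k(a)+k(b)-k(r_0)$, which gives \eqref{mod}.

\emph{Step 4. A polynomial $f$ that maps $(0,1)^l$ into $(0,1)$ is affine there
in the coordinate $k$.} Let $F$ be $f$ expressed in this coordinate. Given a
point of $(0,1)^l$, choose a quadruple $(r^i_0,\dots,r^i_3)$ as in Step~1 for
its $i$th entry. Put $z_i=k(r_0^i)$ and
$\epsilon_i=k(\min(r^i_1,r^i_2))-z_i$. By \eqref{subsquare} and Step~3, $\Delta$
contains the quadruples with coordinates $(z_i,z_i+s_i,z_i+t_i,z_i+s_i+t_i)$ for
all $s_i,t_i\in[0,\epsilon_i]$. Applying $f$ to them and using \eqref{mod} gives
\[
F(z)+F(z+s+t)=F(z+s)+F(z+t).
\]
Thus $s\mapsto F(z+s)-F(z)$ is additive and monotone on the box
$\prod_i[0,\epsilon_i]$, hence linear. The given point lies in the interior of
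the corresponding box at $z$. So $F$ is locally affine, and therefore affine.

\emph{Step 5.} By Step~4 for $f=\oplus$, the equation
$k(x\oplus y)=k(x)+_pk(y)$ holds on all of $(0,1)^2$. For fixed $y$, the point
$x\oplus y$ tends to a limit in $(0,1)$ as $x$ tends to $0$ or to $1$. So $k$ is
bounded, and after an affine normalization it extends to an order automorphism
of $\I$. Rescale by it. By continuity $\oplus$ becomes $+_p$ on $\I^2$. If
$\oplus$ was a weighted average before, then $k=\id$ by the argument of Step~2.

For an $l$-ary term $f$, the polynomial $f\oplus\frac12$ takes values in
$(0,1)$. So $f$ is affine on $(0,1)^l$ by Step~4, and on $(0,1]^l$ by
Scott-continuity. Substituting the constant $0$ for some arguments of an
operation gives the claim for the other strata.
\end{proof}

\begin{lem}\label{global}
If $h$ has a split pair and $M\subseteq\{0,1\}$, then after the rescaling of
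Proposition~\ref{affine} every operation of $R$ is affine.
\end{lem}

\begin{proof}
Rescaling preserves $M$, $A$ and $\top$ in this case, and $h$ remains
normalized. For every Scott-open $U\subseteq\{y\mid\top(y)=1\}$, the
characteristic function $\chi_U$ lies in $A$.

We claim that $0<h\chi_U<1$ for some such $U$. Suppose not. For $\theta\in A$,
$0<t<1$ and $U=\{y\mid\theta(y)>t\}$ we have
$t\chi_U\leq\theta\leq t\top+(1-t)\chi_U$. By Lemma~\ref{sub}(4), $h\theta>t$
implies $h\chi_U=1$, and $h\theta<t$ implies $h\chi_U=0$. Take a split pair
$(\phi,\psi)$ and $t$ with $h(\phi\wedge\psi)<t<\min(h\phi,h\psi)$. The sets
$U=\{\phi>t\}$ and $V=\{\psi>t\}$ then satisfy $h\chi_U=h\chi_V=1$ and
$h(\chi_U\wedge\chi_V)=0$. Lemma~\ref{add} gives $g(1,1)>g(1,0)=1$, which is
absurd.

So let $w=h\chi_U\in(0,1)$. For $t\in\I$ put $\theta_t=t\top+(1-t)\chi_U$. More
generally, for $t\leq s$ put $\theta_{s,t}=t\top+(s-t)\chi_U$. This function
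lies on the segment from $t\top$ to $\theta_t$, and $\theta_t$ lies on the
segment from $\chi_U$ to $\top$. By Lemma~\ref{sub}(4),
$h\theta_{s,t}=s+_wt$.

Let $f$ be an $l$-ary operation, $t\in\I^l$ and $\mathbf 1=(1,\dots,1)$. Then
$f(\theta_{t_1},\dots,\theta_{t_l})=\theta_{f(\mathbf 1),f(t)}$. (If $\top$
vanishes somewhere, then $0\in M$, and so $f(0)=0$.) Applying $h$ gives
$f(\mathbf 1+_wt)=f(\mathbf 1)+_wf(t)$. Both $\mathbf 1$ and $\mathbf 1+_wt$ lie
in $(0,1]^l$, where $f$ agrees with an affine map $\ell$. Hence $f(t)=\ell(t)$.
\end{proof}

\subsection{The three linear cases}

\begin{prop}\label{linear}
Let $R$ be a quantitative prototype whose mean is $+_p$. Put
\begin{enumerate}
\item $\cT=\cV$ if all operations are linear;
\item $\cT=\cA$ if all are affine, but not all are linear;
\item $\cT=\cS$ if all are linear on each stratum, but not all are linear.
\end{enumerate}
In each case $T(X)\subseteq\cT(X)$ for every dcpo $X$, with equality for
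domains.
\end{prop}

\begin{proof}
In cases (1) and (3) all maps $x\mapsto mx$ are endomorphisms, so
$T(X)\subseteq\cC_{M_4}(X)$ as in \eqref{upper}. If $\phi\in\cC_{M_4}(X)$ and
$\supp u=\supp v$, then
\begin{equation}\label{pos}
\phi(u)>0\iff\phi(v)>0 .
\end{equation}
Indeed, $u$ is the directed supremum of the functions $\min(u,Nv)$, and
$\min(u,Nv)/N\leq v$. Consequently $\ev_u+_{1/2}\ev_v$ is a homomorphism on
$T(X)$: for all $u,v$ in cases (1) and (2), and for $u,v$ of equal support in
case (3). By tightness it is the evaluation at $u+_{1/2}v$. This proves
$T(X)\subseteq\cT(X)$.

The set $\cT(X)$ is a subalgebra containing $\eta(X)$. In case (3) this follows
from \eqref{pos}, which also shows that $\cS(X)$ is closed under $d$. It remains
to prove that $\cT(X)$ is tight when $X$ is a domain. Let $h\colon\cT(X)\to R$
be a homomorphism. Let $B$ be the set on which $h$ agrees with
$\ev_{h\circ\eta}$. It is a subalgebra containing $\eta(X)$.

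By Lemma~\ref{sub}(4), $h(s\phi)=s\,h\phi$. Since
$\bigoplus(z_1,\dots,z_l)$ is a linear form with positive coefficients,
$h(\sum_i c_i\phi_i)=\sum_i c_ih\phi_i$ for all sufficiently small $c_i\geq0$.
Any real linear relation can be rearranged and scaled to an equation between two
such sums. So $h$ \emph{preserves all real linear relations} among members of
$\cT(X)$. In particular, $B$ contains every member of $\cT(X)$ that is a real
linear combination of members of $B$.

In case (1), $B$ contains the simple valuations, and hence everything. In case
(2), $B$ also contains a nonzero constant $f(0,\dots,0)$. For $\phi\in\cA(X)$ we
have $\phi-\phi(0)\in\cV(X)$. So $\phi$ is a directed supremum of functionals
$\phi(0)+\nu$ with $\nu$ simple, and $\phi\in B$.

In case (3) we first show that $h$ preserves $d$. Let $f$ be an operation that
is not linear. Write $f(y)=\sum_{i\in S}a_i^Sy_i$ on the stratum with support
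$S$, and write $a_i$ for the coefficients on the stratum with full support.
Monotonicity gives $a_i^S\leq a_i$. So $\gamma=\sum_{i\in S}(a_i-a_i^S)$ is
positive for some $S$. Let $F(x,y)$ be the term obtained by putting $x$ in the
places in $S$ and $y$ in the others. With $\beta=\sum_{i\in S}a_i^S$, we have
for all $x,y\in\I$
\[
F(x,y)-F(x\oplus0,y)=(1-p)\bigl(\beta x+\gamma\,d(x,y)\bigr).
\]
As $h$ preserves terms and linear relations, it preserves $d$. Therefore $B$
contains all functionals
\begin{equation}\label{mono}
u\mapsto u(x)\prod_{z\in S}[u(z)>0],\qquad x\in X,\ S\subseteq X\text{ finite}.
\end{equation}

Now let $\phi\in\cS(X)$. For Scott-open $U\subseteq X$ and $v\in\I^X$ put
\[
L_U(v)=2\phi\bigl((v+1)\chi_U/2\bigr)-\phi(\chi_U).
\]
All the arguments of $\phi$ here have support $U$. So $L_U$ satisfies
\eqref{jensen}. It is Scott-continuous, with $L_U(0)=0$ and
$L_U(1)=\phi(\chi_U)$. Hence $L_U\in\cV(X)$. If $\supp v\supseteq U$, then
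$L_U(v)=\phi(v\chi_U)$. Thus $L_U(v)$ is monotone in $U$ when $v$ has full
support. The same follows for every $v$, by applying this to
$(1-\epsilon)v+\epsilon$ and letting $\epsilon\to0$. By the defining formula,
$U\mapsto L_U$ preserves directed suprema.

For finite $S\subseteq X$ let $U(S)=\{x'\mid x\ll x'\text{ for some }x\in S\}$.
Since $\phi(u)=L_{\supp u}(u)$, the functional $\phi$ is the directed supremum,
over finite $D\subseteq X$, of the functionals
\[
\phi_D(u)=L_{U(D\cap\supp u)}(u),
\]
which lie in $\cS(X)$. Fix $D$ and consider the families
$(\nu^S)_{S\subseteq D}$ of simple valuations that are monotone in $S$ and
satisfy $\nu^S\ll L_{U(S)}$. Any finitely many simple valuations way below the
$L_{U(S)}$ are dominated by such a family: choose $\nu^S$ by induction on $|S|$,
above the given valuations for $S$ and above all $\nu^{S'}$ with
$S'\subsetneq S$. So these families form a directed set with supremum
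$(L_{U(S)})_S$. Hence $\phi_D$ is the directed supremum of the functionals
$u\mapsto\nu^{D\cap\supp u}(u)$. Each of these lies in $\cS(X)$ and, by
inclusion--exclusion, is a real linear combination of functionals
\eqref{mono}. Thus $\phi_D\in B$, and $\phi\in B$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence of a type.} Rescale as in Lemma~\ref{end}. Suppose first that
$\cC_M(n)$ is tight for every $n$. Then $T(n)=\cC_M(n)$ by \eqref{upper} and
Lemma~\ref{tight}. Let $X$ be a domain and $\phi\in\cC_M(X)$. Write $\chi_x$
for the characteristic function of $\{x'\mid x\ll x'\}$. For points
$x_1,\dots,x_n$ of $X$, the function
\[
f(a_1,\dots,a_n)=\phi\Bigl(\bigvee_ia_i\chi_{x_i}\Bigr)
\]
belongs to $\cC_M(n)$. By Lemma~\ref{closed}, the functional
$u\mapsto\phi(\bigvee_iu(x_i)\chi_{x_i})$ belongs to $T(X)$. As
$\{x_1,\dots,x_n\}$ varies, these functionals form a directed set with supremum
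$\phi$. So $T(X)=\cC_M(X)$, and $R$ has type $\cC_M$.

Otherwise some normalized homomorphism on some $\cC_M(n)$ has a split pair.
Rescale as in Proposition~\ref{affine}. If $M\subseteq\{0,1\}$, all operations
are affine by Lemma~\ref{global}. If not, $R$ has an endomorphism other than $0$
and $\id$. It preserves $0$ and $+_p$, so it is $x\mapsto\lambda x$ with
$0<\lambda<1$. An operation that commutes with it and is affine on each stratum
is linear on each stratum. In either case Proposition~\ref{linear} applies.

\emph{The examples.} The first three are covered by Proposition~\ref{linear}.
In the other four, every endomorphism has the form $x\mapsto mx$, and the
admissible $m$ form $M_4$, $M_3$, $M_2$ and $M_1$, respectively. Each of these
prototypes has an operation that is not affine on the stratum with full support.
So there are no split pairs, by Proposition~\ref{affine}, and the first
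alternative above holds.

\emph{Equal types give isomorphic monads.} After rescaling, two prototypes of
the same type have the same implicit operations. Apply Theorem~\ref{beth}.

\emph{Different types give non-isomorphic monads.} This also proves uniqueness
in (a). An isomorphism of monads preserves the posets $T(n)$, the monoid $T(1)$
under composition, and commutativity. Recall that $T$ is commutative if
\[
\phi\bigl(x\mapsto\psi(y\mapsto w(x,y))\bigr)
=\psi\bigl(y\mapsto\phi(x\mapsto w(x,y))\bigr)
\]
for all $\phi\in T(X)$, $\psi\in T(Y)$ and $w\in\I^{X\times Y}$.

For $R=(\I,0,+_{1/2})$, every $\psi\in T(Y)\subseteq\cV(Y)$ is a homomorphism.
So both sides are homomorphisms in $\phi$. They agree on $\eta(X)$, and hence
everywhere. Thus type $\cV$ is commutative. Type $\cA$ is not, since it contains
different constant functions. The other five contain $+_{1/2}$ and $d$, which do
not commute: $d(\frac12,\frac12)\neq d(1,0)+_{1/2}d(0,1)$.

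The poset $T(0)$ has more than one element exactly for $\cA$ and $\cC_{M_1}$. In
$\cA(1)$ every idempotent other than $\id$ is a left zero, whereas $[x>0]$ in
$\cC_{M_1}(1)$ is not. Among the four remaining types, $\cS$ is the only one for
which $T(2)$ has no greatest element, since an upper bound of both projections
would have value at least $2$ at $(1,1)$. Next, $\cC_{M_4}(1)$ is a chain, while
$\cC_{M_3}(1)$ and $\cC_{M_2}(1)$ contain the incomparable functions $x$ and
$\frac34\lceil x\rceil$. Finally, a nonzero member of $\cC_{M_3}(1)$ is positive
on $(0,1]$, so this monoid has no zero divisors. In $\cC_{M_2}(1)$ the composite
of $[x>\frac12]$ and $x/2$ is zero.
\end{proof}

We record two consequences of the theorem and its proof.

\begin{cor}\label{char}
For a quantitative prototype $R$ the following are equivalent:
\begin{enumerate}
\item $T_R$ is commutative;
\item after a rescaling, every operation of $R$ is a subconvex combination of
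its arguments;
\item $R$ has type $\cV$.
\end{enumerate}
In that case the repletion of every domain is its subprobabilistic powerdomain.
\end{cor}

\begin{cor}\label{both}
If one of $\max$ and $\min$ is an implicit operation of a quantitative
prototype, then so is the other, and the prototype has one of the types $\cC_M$.
\end{cor}

\begin{proof}
Both operations are invariant under rescaling. Both lie in every $\cC_M(2)$, and
neither lies in $\cV(2)$, $\cA(2)$ or $\cS(2)$.
\end{proof}

\section{Examples: mixed powerdomains}\label{s3}

The conjecture in \cite[Section 5]{BKS} does not name its prototypes. We first
take the numerical ones, in which the predicates for the mixed powerdomains have
their values \cite{KP09,KP17}. These are built on $\I$, or on the cone
$\Rp=[0,\infty]$ with addition and multiplication by finite scalars, which is
the prototype for probability in \cite{Bat,BKS}.

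A free algebra for a set of inequational laws has no proper subalgebra
containing the generators. So if $R$ has a binary implicit operation outside the
subalgebra generated by the projections, then $T_R(2)$ is not the free algebra
on two generators for \emph{any} set of such laws in the signature of $R$.

\subsection{Angelic and demonic nondeterminism}

\begin{thm}\label{conj}
\emph{(a)} The prototypes $(\I,0,+_p,\max)$ and $(\I,0,+_p,\min)$ induce the
same monad on all dcpos. For a domain $X$ it consists of all homogeneous
Scott-continuous functionals $\I^X\to\I$.

\emph{(b)} For neither of these prototypes, and for neither of the cones
$(\Rp,\max)$ and $(\Rp,\min)$, is the repletion of $2$ a free algebra for
inequational laws. In particular it is not the corresponding mixed powerdomain.
\end{thm}

\begin{proof}
(a) The endomorphisms of both prototypes are the maps $x\mapsto mx$, $m\in\I$.
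Neither $\max$ nor $\min$ is affine on $(0,1]^2$. As in the proof of
Theorem~\ref{main}(c), both prototypes have type $\cC_{M_4}$ without rescaling.
Apply Theorem~\ref{beth}.

(b) The subalgebra generated by the projections consists of sublinear functions
in the angelic case, and of superlinear ones in the demonic case. On $\I$ the
claim now follows from (a), since $\min$ is not sublinear and $\max$ is not
superlinear.

In $(\Rp,\min)$, the only solution of
\[
z+\min(x,y)=x+y,\qquad x\leq z,\qquad y\leq z
\]
is $z=\max(x,y)$. In $(\Rp,\max)$, the only solution of
\[
z+\max(x,y)=2x+2y,\qquad x\leq z,\qquad y\leq z
\]
is $z=x+y+\min(x,y)$. In both systems one cancels if $x$ and $y$ are finite, and
otherwise the inequalities force $z=\infty$. By Lemma~\ref{unique} these are
implicit operations. The first is not superadditive and the second is not
subadditive, as the points $(1,0)$ and $(0,1)$ show.
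\end{proof}

Dropping the constant $0$ on $\I$ does not help. The identity
$\min(x,y)+_{1/2}\max(x,y)=x+_{1/2}y$ defines each of the two operations
implicitly from the other.

\subsection{Erratic nondeterminism}

Here the prototype consists of the closed intervals $x=[x^-,x^+]$ of $\Rp$. The
order and the cone operations are componentwise, and
$x\cup y=[\min(x^-,y^-),\max(x^+,y^+)]$. The gap predicted in \cite{BKS} does
occur.

\begin{prop}
For this prototype the repletion of $2$ is not a free algebra for inequational
laws.
\end{prop}

\begin{proof}
The only solution of
\[
x\leq z,\qquad z\cup x=z,\qquad x\cup y\leq z,\qquad z\cup y=x\cup y
\]
is $z=[x^-,\max(x^+,y^+)]$. The first two conditions determine $z^-$ and the
last two determine $z^+$. So this is an implicit operation.

Let $u=([1,1],[0,0])$ and $v=([0,0],[1,1])$. The inequality
$\theta(u)^-+\theta(v)^+\leq\theta(u+v)^+$ holds when $\theta$ is a projection.
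It is preserved by the cone operations, by $\cup$ and by directed suprema. For
the operation $z$ it would read $2\leq1$.
\end{proof}

\subsection{Larger prototypes}

Sublinearity and superlinearity are conditions on two predicates at a time. They
can be enforced by a prototype that observes two predicates at once.

Let $K$ be $(\Rp,\max)$ or $(\Rp,\min)$. Let $\cG(X)\subseteq K^{K^X}$ be the
subalgebra of sublinear functionals in the first case, and of superlinear
functionals in the second. For a domain $X$ it is known that $\cG(X)$ is the
lower, respectively upper, powercone of the cone of valuations on $X$, and that
it is a free algebra over $X$ \cite{TKP,KP09}; see also the introduction of
\cite{KP17}. In particular, it is generated by $\eta(X)$.

\begin{thm}
For $R=\cG(2)$ and every domain $X$, the repletion $T_R(X)$ is $\cG(X)$.
\end{thm}

\begin{proof}
The algebra $K$ is a retract of $R$, by the homomorphisms
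$a\mapsto((s,t)\mapsto as)$ and $\psi\mapsto\psi(1,0)$. By (R1), $K$ and its
powers are $R$-complete. For $u,v\in K^X$ consider the homomorphism
\[
K^{K^X}\to K^{K^2},\qquad\phi\mapsto\bigl((s,t)\mapsto\phi(su+tv)\bigr).
\]
The subalgebra $\cG(X)$ is the intersection of the inverse images of $\cG(2)=R$
under all these maps. Being a limit of $R$-complete algebras, it is
$R$-complete.

A Scott-continuous map $k\colon X\to R$ has the homomorphic extension
$\phi\mapsto\bigl(w\mapsto\phi(x\mapsto k(x)(w))\bigr)$ from $\cG(X)$ to $R$. It
depends monotonically on $k$, and it is unique because $\eta(X)$ generates
$\cG(X)$. So $\eta\colon X\to\cG(X)$ is $R$-equable, and (R3) applies.
\end{proof}

The same reasoning applies to the Plotkin powerdomain $\cP(X)$, the free
dcpo-semilattice over $X$. Let $\Sigma$ be the two-element chain, let
$\A=\cP(\Sigma)=\{\bot<m<\top\}$, and let $\cO(X)$ be the lattice of Scott-open
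sets. An \emph{$\A$-valuation} is a Scott-continuous map
$\alpha\colon\cO(X)\to\A$ that preserves bottom and top and satisfies
\[
\alpha(U)=\bot\ \Rightarrow\ \alpha(U\cup V)=\alpha(V),\qquad
\alpha(U)=\top\ \Rightarrow\ \alpha(U\cap V)=\alpha(V).
\]
Heckmann \cite[Theorem 6.1]{Hec} proved that, for a domain $X$, the subalgebra
of $\A^{\cO(X)}$ formed by the $\A$-valuations is $\cP(X)$. By
\cite[Section 4.3]{BKS}, the prototype $\A$ does not induce $\cP$.

\begin{thm}
For $R=\cP(\Sigma\times\Sigma)$ and every domain $X$, the repletion $T_R(X)$ is
the Plotkin powerdomain $\cP(X)$.
\end{thm}

\begin{proof}
As $\Sigma$ is a retract of $\Sigma^2$, the algebra $\A$ is a retract of $R$. So
its powers are $R$-complete. For $U,V\in\cO(X)$, the map
$c=(\chi_U,\chi_V)\colon X\to\Sigma^2$ gives a homomorphism
$\alpha\mapsto\alpha\circ c^{-1}$ from $\A^{\cO(X)}$ to $\A^{\cO(\Sigma^2)}$.
The sets $\emptyset$, $X$, $U$, $V$, $U\cup V$ and $U\cap V$ are all inverse
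images of open sets under $c$. Hence $\alpha$ is an $\A$-valuation if and only
if all its images are. The $\A$-valuations on $\Sigma^2$ form a copy of $R$, so
$\cP(X)$ is a limit of $R$-complete algebras and is $R$-complete.

The unit $X\to\cP(X)$ is $R$-equable, because $R$ is a dcpo-semilattice and free
algebras over domains are free in the order-enriched sense
\cite[Section 3]{BKS}. Now apply (R3).
\end{proof}

\section{Final remarks}

\subsection*{Predicate transformers}
For a domain $Y$, transposition identifies the Kleisli maps $X\to T_R(Y)$ with
those Scott-continuous maps $\I^Y\to\I^X$ that satisfy the equations of the type
of $R$ at every point of $X$. Theorem~\ref{main} therefore lists all the
healthiness conditions that a quantitative prototype can impose. Sublinearity
and superlinearity are not on the list. By Corollary~\ref{both}, adding further
operations to the prototype cannot produce them.

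\subsection*{Arbitrary dcpos}
The classification up to isomorphism holds on all dcpos. The explicit
description of the repletion is proved only for domains. For other dcpos we have
shown the inclusion $T_R(X)\subseteq\cT(X)$, and we do not claim equality.

\subsection*{Limitations}
The constant $0$ and the continuity of the mean both enter the proof of
Lemma~\ref{end}, and we have no classification without them. Prototypes on $\Rp$
are not covered by Theorem~\ref{main} either, since addition is not strictly
increasing at $\infty$; for them we have only the results of Section~\ref{s3}.
Those results also show that prototypes which are not totally ordered induce
further monads. Theorem~\ref{beth} applies to all of these, and reduces their
classification to that of their implicit operations.

\end{document}
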